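\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PPAD}{\ensuremath{\mathsf{PPAD}}}
\newcommand{\EOL}{\textsc{End-of-Line}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\imp}{imp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\poly}{poly}

\title{The Complexity of Team Zero-Sum Games\\ from Constant Precision to Exact Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a team zero-sum game, two teams have opposite payoffs and all players randomize independently. Computing a Nash equilibrium of such a game was recently shown to be \PPAD-complete at inverse-polynomial precision, already for $2$ vs.\ $2$ polymatrix games. That result does not say how the running time depends on the precision.

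We determine this dependence for every precision $\epsilon$ below an absolute constant. With $N$ actions per player, exhaustive search takes time $2^{O(E)}$, where $E=\min\{N,\epsilon^{-2}\log^2N\}$. We prove that, under the exponential time hypothesis for \PPAD, $2$ vs.\ $2$ polymatrix games require time $2^{E^{1-o(1)}}$. Thus the Lipton--Markakis--Mehta algorithm is essentially optimal down to $\epsilon\approx N^{-1/2}$, and support enumeration is essentially optimal from there on. At constant precision our reduction loses only a constant factor in the exponent: an $N^{o(\log N)}$-time algorithm would solve \EOL{} instances with $n$ gates in time $2^{o(n)}$.

The reduction starts directly from \EOL{} and uses no PCP theorem. Its main ingredient is a hard variational inequality in which all but two variables follow the gradient of a common function.
\end{abstract}

\section{Introduction}

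Team zero-sum games model a conflict between two groups whose members share a payoff but cannot correlate their actions~\cite{vSK97,SV19}. They include two-player zero-sum games and identical-interest games. In both of these special cases an $\epsilon$-approximate Nash equilibrium can be found in time polynomial in $1/\epsilon$ and the size of the game. The same holds whenever one team is a single player~\cite{AKP23}.

This changes as soon as both teams have two members. Building on the work of Bernasconi and Castiglioni~\cite{BC26} on min-max optimization, Anagnostides, Panageas, Sandholm, and Yan~\cite{APSY26} proved that $2$ vs.\ $2$ polymatrix games are \PPAD-complete for some inverse-polynomial $\epsilon$. Bernasconi, Castiglioni, Celli, and Hollender~\cite{BCCH26a} obtained this independently. The first paper asks whether the quasi-polynomial lower bound of Rubinstein~\cite{Rub16}, which concerns general-sum games and constant $\epsilon$, extends to teams.

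That question is one endpoint of a broader one. With $N$ actions per player, one can search over strategies of small support in time $N^{O(\log N/\epsilon^2)}$~\cite{LMM03}. In a four-player polymatrix game one can also find an exact equilibrium in time $2^{O(N)}$, by solving one linear program for each choice of supports. Neither algorithm uses the zero-sum structure. Is there a range of $\epsilon$ in which that structure permits something substantially faster?

\subsection{Our results}

We show that, below an absolute constant, there is no such range unless \EOL{} itself has faster algorithms. Our main result is an unconditional reduction. Payoffs lie in $[-1,1]$, and we read $0^{-2}$ as $\infty$.

\begin{theorem}\label{thm:main}
There is a constant $\epsilon_0>0$, and for every $\gamma\in(0,1)$ a constant $c_\gamma>0$, such that the following holds for all $N$ and all $0\le\epsilon\le\epsilon_0$. Every \EOL{} instance of size
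\[
n\le c_\gamma\,\min\{N,\epsilon^{-2}\}^{1-\gamma}\,\log^2N
\]
reduces, in deterministic time $\poly(N)$, to computing an $\epsilon$-approximate Nash equilibrium of a $2$ vs.\ $2$ polymatrix team zero-sum game with $N$ actions per player.
\end{theorem}

Taking $\epsilon=1/N$ recovers the \PPAD-hardness of~\cite{APSY26,BCCH26a}. Taking $\epsilon=\epsilon_0$ gives $N=2^{O(\sqrt n)}$, which is optimal unless \EOL{} can be solved in time $2^{o(n)}$. In general we obtain the following bound, in which $\tilde\Omega(m)$ stands for $m/(\log m)^{O(1)}$.

\begin{theorem}\label{thm:eth}
Assume the exponential time hypothesis for \PPAD. Let $\epsilon=\epsilon(N)\in[0,\epsilon_0]$ be computable in time $\poly(N)$ and satisfy $\epsilon(N+1)\ge\epsilon(N)/2$. For every $\gamma\in(0,1)$, computing an $\epsilon$-approximate Nash equilibrium of a $2$ vs.\ $2$ polymatrix team zero-sum game with $N$ actions per player requires time
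\[
\exp\Big(\tilde\Omega\big(\min\{N,\epsilon^{-2}\}^{1-\gamma}\log^2N\big)\Big).
\]
\end{theorem}

\begin{table}[t]
\centering
\caption{Time needed for $2$ vs.\ $2$ polymatrix team zero-sum games. The lower bounds hold for every fixed $\gamma>0$ under the exponential time hypothesis for \PPAD.}
\label{tab:results}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
Precision & Known upper bound & Lower bound (this paper)\\
\midrule
constant $\epsilon\le\epsilon_0$ & $N^{O(\log N)}$ & $N^{\log N/(\log\log N)^{O(1)}}$\\
$N^{-1/2}\le\epsilon\le\epsilon_0$ & $N^{O(\log N/\epsilon^2)}$ & $N^{\tilde\Omega(\log N/\epsilon^{2-\gamma})}$\\
$0\le\epsilon\le N^{-1/2}$ & $2^{O(N)}$ & $2^{N^{1-\gamma}}$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:results} compares these bounds with the two algorithms. They extend to larger teams by adding dummy players.

\paragraph{Implications for min-max optimization}
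The payoff of our game is a multilinear quadratic polynomial, and its $\epsilon$-stationary points are $\epsilon$-approximate equilibria. Hence the same lower bounds hold for quadratic min-max optimization in which each side controls two simplices. Quasi-polynomial lower bounds for quadratic objectives over simplex domains were asked for in~\cite{BCCH26b}.

\subsection{Technical approach}

The reductions of~\cite{BC26,APSY26} attach many copies of a hard variational inequality to every gate of a hard circuit. Their dimension is therefore at least quadratic, whereas Theorem~\ref{thm:main} needs linear dimension at constant precision. We proceed in three stages.

\paragraph{Encoding edges}
We represent an edge of the \EOL{} graph by a table of real numbers that contains error-correcting encodings of its endpoints. A list of inequalities ensures that if one encoding is nearly $\pm1$-valued \emph{on average}, then \emph{every} cell of both encodings is nearly correct (Section~\ref{sec:tables}). An opponent can point at a single violated inequality, so no PCP is needed.

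\paragraph{Only two gates}
Three tables suffice to walk along a path of the graph. They minimize a potential whose coefficients are set by a point $b$ in the plane, which acts as a clock. We construct a vector field for $b$ so that the system can rest only at a solution. Since only the two coordinates of $b$ fail to follow the potential, we need the gadget of~\cite{BC26} only twice (Section~\ref{sec:minmax}).

\paragraph{From tables to mixed strategies}
A table with about $k^2M$ entries is the mean of a distribution over about $(2M)^k$ actions. Using three mutually unbiased bases of $\R^M$, we compute inner products of tables and check all inequalities with payoffs of order $\sqrt M$. So $\log N\approx k$ and $\epsilon\approx M^{-1/2}$ accommodate about $\epsilon^{-2}\log^2N$ entries. We then make the objective quadratic and split it among four players, with losses in precision that do not depend on the number of actions (Sections~\ref{sec:quadratic} and~\ref{sec:game}).

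\subsection{Further related work}

For general-sum bimatrix games, Babichenko, Papadimitriou, and Rubinstein~\cite{BPR16} introduced the exponential time hypothesis for \PPAD{} and a PCP conjecture for \PPAD. They derived a quasi-polynomial lower bound from the two using birthday repetition~\cite{AIM14}. Rubinstein~\cite{Rub16} proved the bound $N^{\log^{1-o(1)}N}$ without the PCP conjecture. Golowich~\cite{Gol26} proved $N^{(\log N/\epsilon^2)^{1-o(1)}}$ for vanishing $\epsilon=\omega(N^{-1/2})$ under both assumptions. A proof of the PCP conjecture has since been announced~\cite{OAI26}; we do not use it. The hard games in these papers are not team zero-sum.

Golowich's result is the closest in form to ours. His reduction already obtains the factor $\epsilon^{-2}$ from a Hadamard-type representation of long blocks, with an opponent punishing means outside the cube. Section~\ref{sec:registers} rests on the same principle, which is also related to Forrelation~\cite{Aar10}.

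Several other ideas are borrowed. Lemma~\ref{lem:local} is a variant of the local \EOL{} problem of~\cite{Rub16}, obtained by reversible computation~\cite{Ben73}. The inequalities of Section~\ref{sec:tables} are in the spirit of linear programming decoding~\cite{FWK05}. Pushing the zero of a vector field along a path goes back to Hirsch, Papadimitriou, and Vavasis~\cite{HPV89}. The gadget of Section~\ref{sec:gadget} and the outline of its analysis are due to~\cite{BC26}. Lemma~\ref{lem:labels} is a relative of the tangent gadget of~\cite{APSY26}. Section~\ref{sec:game} adapts their copy gadget and the lawyer construction of~\cite{DGP09}.

\section{Preliminaries}

\paragraph{Team zero-sum games}
A $2$ vs.\ $2$ team zero-sum game has four players and one function $u$ from action profiles to $[-1,1]$. Two maximizers receive $u$ and two minimizers receive $-u$. The game is \emph{polymatrix} if $u$ is a sum of terms that each depend on two players. A profile of independent mixed strategies is an \emph{$\epsilon$-approximate Nash equilibrium} if no player gains more than $\epsilon$ by deviating.

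\paragraph{Min-max optimization}
We use stationarity over sets that need not be convex.

\begin{definition}
Let $f$ be smooth on a neighborhood of $\mathcal X\times\mathcal Y$. A point $(x,y)\in\mathcal X\times\mathcal Y$ is \emph{$\delta$-stationary} if $\ip{\nabla_xf(x,y)}{x'-x}\ge-\delta$ for all $x'\in\mathcal X$ and $\ip{\nabla_yf(x,y)}{y'-y}\le\delta$ for all $y'\in\mathcal Y$. For a minimization problem only the first condition applies.
\end{definition}

We say that no move \emph{gains} more than $\delta$, where gains are measured to first order.

\paragraph{End of line}
An \EOL{} instance consists of Boolean circuits $S,P:\{0,1\}^m\to\{0,1\}^m$ of fan-in two with $P(0)=0\ne S(0)$. Its size $n$ is the total number of inputs, gates, and outputs. A solution is a string $a$ with $P(S(a))\ne a$, or a string $a\neq0$ with $S(P(a))\ne a$. This problem is \PPAD-complete~\cite{Pap94,DGP09}. The \emph{exponential time hypothesis for \PPAD}~\cite{BPR16} asserts that it requires time $2^{\tilde\Omega(n)}$.

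\paragraph{Codes}
We need asymptotically good low-density parity-check codes.

\begin{theorem}[\cite{SS96}]\label{thm:codes}
There is a constant $\rho\in(0,1)$ such that, for every $k\ge1$, one can construct in time $\poly(k)$ a binary linear code $C_k$ of length $k$ with rate and relative distance at least $\rho$, defined by at most $k$ parity checks of weight $O(1)$.
\end{theorem}

To cover every length, pad with zeros, and use the whole space for small $k$. We fix systematic encoders. When codewords are used as real vectors, bits are written as $\pm1$.

\paragraph{Notation}
The construction has three parameters: integers $k\ge1$ and $t\ge0$, and a power of four $q\ge4$. We put $M=q^t$. A positive quantity is \emph{moderate} if it is at most $2^{O(t+1)}$, and \emph{inverse-moderate} if its reciprocal is moderate. Implied constants are absolute; in particular, they do not depend on $n$, $k$, or $q$. The case $t=0$ corresponds to constant precision. Inner products and the norms $\|\cdot\|_1,\|\cdot\|_2$ of arrays and subarrays are \emph{averages} over their entries. We write $a_+=\max\{a,0\}$ and $\log=\log_2$.

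\section{Encoding the line by inequalities}\label{sec:tables}

\subsection{A locally checkable graph}

A \emph{pattern} prescribes the values of $O(1)$ bits of a string.

\begin{lemma}\label{lem:local}
An \EOL{} instance of size $n$ determines a directed graph on a subset of $\{0,1\}^{n'}$, $n'=O(n)$, with in-degrees and out-degrees at most one. Its edges are colored by $\Z_3$, and the successor of an edge of color $r$ has color $r+1$. The graph has the following properties, and the lists and the edge in them can be computed in polynomial time.
\begin{enumerate}
\item[(i)] For each color, the tails of the edges of that color are exactly the strings that avoid a list of $O(n)$ forbidden patterns. The same holds for heads.
\item[(ii)] There is a list of $O(n)$ \emph{rules}, each consisting of a pattern and at most two positions. Every tail matches a rule, and flipping the positions of any rule that it matches gives the head. A second such list leads from heads to tails.
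\item[(iii)] A distinguished edge $e_0$ of color $0$ has no predecessor. Call an edge \emph{terminal} if it has no successor, or if it has no predecessor and differs from $e_0$. Every terminal edge yields a solution in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
Take Boolean variables $A_1,\dots,A_m,B_1,\dots,B_m$ and one variable for each gate. We maintain a system of equations, which initially says that all variables outside $A$ are zero. To \emph{write} a variable $w$ that occurs in no other equation is to replace $w=0$ by an equation expressing $w$ in terms of at most two other variables. To \emph{erase} it is the reverse. Perform the following steps, one equation at a time.
\begin{enumerate}
\item Write the gates of $S$ on input $A$ in topological order, and write $B_i=S_i(A)$ by copying the outputs. Then write the gates of $P$ on input $B$.
\item Add the equations $A_i=P_i(B)$, which compare $A$ with the outputs of $P$.
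\item Drop the equations $B_i=S_i(A)$, for $i=1,\dots,m$.
\item Erase the gates of $S$ in reverse order, then $A$, then the gates of $P$ in reverse order.
\item For each $i$, write $A_i=B_i$, and then erase $B_i$ using the same equation.
\end{enumerate}
This restores the initial system. Add idle steps so that the number $T=O(n)$ of steps is divisible by six. A vertex is a time in $\Z_T$ together with a solution of the system at that time. A write or erase step is a bijection between consecutive solution sets. Any other step joins equal assignments, when they solve both systems. These are the edges.

A vertex without an outgoing edge occurs only in stage 2. It has $B=S(A)$ and $P(B)\ne A$, so $A$ is a solution. A vertex without an incoming edge occurs only after a step of stage 3. It has $A=P(B)$ and $S(A)\ne B$, so $B$ is a solution unless $B=0$. Exactly one such vertex has $B=0$, namely the one just after dropping the last equation with $S_i(0)=1$. Let $e_0$ be its outgoing edge, and color edges by their time relative to $e_0$, modulo three.

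Encode the time by $T/2$ bits $c_i$ that run through the strings $1^j0^{T/2-j}$ and then $0^j1^{T/2-j}$. These are exactly the strings with no $i$ such that $c_1\ne c_i\ne c_{i+1}$. A step flips one of these bits and at most one variable. Membership of the time in a given cyclic interval is a function of two of the bits, and each equation is in force during $O(1)$ intervals. This gives (ii). For (i), forbid invalid times, violations of equations in force, times of the wrong color, and violations of the equation about to be added (for tails) or just dropped (for heads).
\end{proof}

We may assume that $e_0$ is followed by at least two edges, so we know an edge of each color.

\subsection{Tables}

Assume $n'\le\rho^{t+2}k^2M$. Pad vertices with zeros and encode them systematically in the tensor code
\[
\mathcal C=C_k\otimes C_k\otimes C_q^{\otimes t}.
\]
Put $\kappa=\rho^{t+2}/4$. Distinct codewords are at $\|\cdot\|_1$-distance at least $8\kappa$.

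A \emph{layer} is an array with entries in $[-1,1]$, indexed by $(i,c,j)\in[k]\times[k]\times[q]^t$. Fixing $c$ gives a \emph{slice}, and fixing both $c$ and $j$ gives a \emph{cell}. A \emph{segment} is either a single cell or the $q$ cells obtained by varying one coordinate of $j$. On a segment, a codeword restricts to a word of $C_k$ or of $C_k\otimes C_q$. This \emph{local code} has relative distance at least $\rho^2$. A \emph{table} $x$ consists of two \emph{code layers} $x^-,x^+$ and six auxiliary layers.

Each edge $e$ has an \emph{honest table} $x_e$, whose code layers $x_e^-$ and $x_e^+$ encode its tail and its head. Over $\mathbb F_2$, these differ by a sum of two tensor products $g\otimes g_0\otimes\dots\otimes g_t$, one for each flipped bit in order of position. If only one bit flips, the second product has zero factors. For each product, auxiliary cells hold
\begin{itemize}
\item the bits $g_s(a)$ for $s\in[t]$ and $a\in[q]$, each stored as the zero word or a fixed nonzero word of $C_k$;
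\item the partial products $g_0(c)g_1(j_1)\cdots g_s(j_s)\,g\in C_k$, for $0\le s\le t$ and all $c,j_1,\dots,j_s$.
\end{itemize}
This takes at most $3kM$ cells per product. Unused cells hold the zero word.

Fix a color. Its honest tables satisfy two kinds of conditions, each involving $O(1)$ cells. \emph{Prohibitions} exclude those contents of cells in a code layer that violate a parity check along an axis other than the first, contain a nonzero padding bit, or match a forbidden pattern. \emph{Implications} record three facts. Cell contents that match a rule determine the bits $g_s(a)$ and the partial products with $s=0$. Every other partial product is determined by the preceding one and one bit. A cell of either code layer is determined by the same cell of the other code layer and the two full products.

For a real array $v$ and a sign array $g$, define
\[
d(v,g)=\tfrac12(1-\ip vg),\qquad \imp(v)=\tfrac12(1-\|v\|_1).
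\]
The function $d(\cdot,g)$ is affine. If $v$ has entries in $[-1,1]$, then $d(v,g)=\frac12\|v-g\|_1$, and the \emph{impurity} $\imp(v)$ equals $d(v,\sign v)=\min_gd(v,g)$, where $\sign 0=1$.

Let $D$ be a code of relative distance at least $\rho'$, let $w$ be a sign vector, and let $g\in D$ be nearest to $w$. For every nonempty set $Z$ of positions,
\begin{equation}\label{eq:basic}
d(v_Z,g_Z)\le(2/\rho')\,d(v,w)\qquad\text{for all }v\in\conv D.
\end{equation}
Indeed, the left side vanishes at $v=g$, and the right side is at least one at every other codeword. It follows that honest tables satisfy the first family below. They satisfy the other three because all their cells hold words of $C_k$.
\begin{enumerate}
\item[(I1)] For each segment $\ell$ of a code layer, each sign array $w$ on $\ell$ with a fixed nearest local codeword $g$, and each cell $z$ of $\ell$: \ $d(x_z,g_z)\le2\rho^{-2}d(x_\ell,w)$.
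\item[(I2)] For each prohibition of words $w_1,w_2,\dots\in C_k$ in cells $z_1,z_2,\dots$: \ $\rho\le\sum_sd(x_{z_s},w_s)$. For each implication from such words to a word $g$ in cell $z$: \ $d(x_z,g)\le\rho^{-1}\sum_sd(x_{z_s},w_s)$.
\item[(I3)] For each cell $z$, each $g\in C_k$, and each $Z\subseteq[k]$: \ $\frac1k\sum_{i\in Z}\big(d(x_{z,i},g_i)-\rho^{-1}d(x_z,g)\big)\le0$.
\item[(I4)] For each slice $x_c^\pm$ of a code layer $x^\pm$: \ $\imp(x_c^\pm)\le(2/\rho)\imp(x^\pm)$.
\end{enumerate}
Families (I1)--(I3) consist of at most $2^{O(t+qk)}M$ affine inequalities. A table is \emph{$\sigma$-feasible} for the given color if it satisfies all four families up to additive error $\sigma$.

\subsection{Decoding}

We say that a $\sigma$-feasible table $x$ \emph{encodes} the edge $e$ if rounding each cell of $x^\pm$ to the nearest word of $C_k$ gives $x_e^\pm$, and
\begin{equation}\label{eq:encodes}
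\big\|(|x^\pm-x_e^\pm|-\kappa)_+\big\|_1\le2\sigma
\end{equation}
for both signs. A table is \emph{revealing} if it encodes a terminal edge. Rounding a revealing table solves the \EOL{} instance.

\begin{lemma}\label{lem:decode}
There is an inverse-moderate $\eta\le\kappa/2$ with the following property. If $\sigma\le\eta$, the table $x$ is $\sigma$-feasible for color $r$, and $\imp(x^-)\le\eta$ or $\imp(x^+)\le\eta$, then $x$ encodes an edge $e$ of color $r$. In particular, $\|x^\pm-x_e^\pm\|_1\le2\kappa$.
\end{lemma}

\begin{proof}
Suppose $\imp(x^-)\le\eta$; the other case is symmetric. By (I4), every slice of $x^-$ has impurity $O(\eta)$. Taking $w=\sign x_\ell$ in (I1) gives
\[
\imp(x_z)\le2\rho^{-2}\imp(x_\ell)+\sigma
\]
for every cell $z$ of a segment $\ell$. The impurity of a union of cells is the average of their impurities. So, applying this inequality along the $t$ coordinates of $j$ in turn, we find that every cell of $x^-$ has impurity at most $2^{O(t+1)}\eta$. By (I1) for single cells, every cell of $x^-$ is within $2^{O(t+1)}\eta$ of a word of $C_k$.

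For a small enough inverse-moderate $\eta$, (I2) shows that these words violate no prohibition. They therefore form $x_e^-$ for an edge $e$ of color $r$. Each cell of $x_e^+$ follows from $x_e^-$ by at most $t+2$ rounds of implications. By (I2), each round multiplies the error by $O(1)$ and adds $\sigma$. Hence $d(x_z,(x_e)_z)\le2^{O(t+1)}\eta$ for all cells $z$ of both code layers. Choose $\eta$ so that this bound is at most $\rho\kappa/2$. Rounding then recovers $x_e^\pm$. Finally, apply (I3) with $g=(x_e)_z$ and with $Z$ the set of positive summands. This gives $\E_i(d(x_{z,i},g_i)-\kappa/2)_+\le\sigma$, which implies~\eqref{eq:encodes}.
\end{proof}

\section{Min-max optimization with few tables}\label{sec:minmax}

For $r\in\Z_3$, let $X_r$ be any set of $\sigma$-feasible tables of color $r$ that contains the honest ones. We construct a hard objective in a moderate number of scalars and tables. The objective and its parameters do not depend on $\sigma$ or on the sets $X_r$. Throughout, $\sigma\le\delta_0\le\eta/28$, where $\delta_0$ is fixed in Section~\ref{sec:clock}.

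\subsection{Defects}

For $\xi=(x_0,x_1,x_2)\in X=X_0\times X_1\times X_2$, define the nonnegative \emph{defects}
\[
D_r=1-\ip{x_r^+}{x_{r+1}^-}\quad(r\in\Z_3),\qquad D_*=1-\ip{x_{e_0}^-}{x_0^-}.
\]
The next lemma shows that, at a stationary point, a small mixture of adjacent defects is in fact much smaller.

\begin{lemma}\label{lem:gap}
Let $U=\lambda D'+(1-\lambda)D_r$ with $\lambda\in[0,1]$, where either $D'=D_{r-1}$, or $r=0$ and $D'=D_*$. If $U(\xi)\le\eta$, then $x_r$ encodes an edge $e$ of color $r$. Suppose in addition that $e$ is not terminal, that $\xi$ is $\delta_0$-stationary for minimizing $U$ over $X$, and that one of the following holds:
\[
\lambda=0;\qquad D'=D_{r-1}\text{ and }e\ne e_0;\qquad D'=D_*\text{ and }e=e_0.
\]
Then $U(\xi)\le\eta/2$.
\end{lemma}

\begin{proof}
One of the two defects is at most $2\eta$. So a code layer of $x_r$ has $\|\cdot\|_1$-norm at least $1-2\eta$, and Lemma~\ref{lem:decode} applies.

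Move $x_r$ to $x_e$ and $x_{r+1}$ to the honest table of the successor of $e$. If $e\ne e_0$, also move $x_{r-1}$ to the honest table of its predecessor. Each defect of positive weight has the form $D=1-\ip a{a'}$, where $a$ is a code layer of $x_r$, and after the move both $a$ and $a'$ equal the same sign array $g$. Put $\alpha=1-ga$ and $\beta=1-ga'$, entrywise. These entries lie in $[0,2]$. We have $D=\E[\alpha+\beta-\alpha\beta]$, and the first-order decrease of $D$ under the move is
\[
\E[\alpha+\beta-2\alpha\beta]=\tfrac12D+\tfrac12\E[\alpha+\beta(1-3\alpha)]\ge\tfrac12D-3\,\E(\alpha-\tfrac13)_+\ge\tfrac12D-6\sigma.
\]
The last step uses~\eqref{eq:encodes} and $\kappa\le1/3$. Stationarity gives $U\le2\delta_0+12\sigma\le\eta/2$.
\end{proof}

\subsection{The clock}\label{sec:clock}

Let $b=(b_1,b_2)\in[-4,4]^2$, viewed also as a complex number. Split the circle of arguments into six consecutive arcs $I_0,J_1,I_1,J_2,I_2,J_0$ of equal length, in counterclockwise order, with the $I_r$ closed and the $J_r$ open. Define $U_b$ as a convex combination of the four defects, with fixed weights that are smooth in $b$, as follows.
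\begin{itemize}
\item For $|b|\le1$, let $U_b=D_*$.
\item For $|b|\ge2$, let $U_b=D_r$ if $\arg b\in I_r$, and interpolate between $D_{r-1}$ and $D_r$ along $J_r$.
\item For $1<|b|<2$, interpolate radially between these two definitions.
\end{itemize}
All interpolations use a fixed, efficiently computable smooth function $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$.

We next fix three continuous vector fields on the square. Let $\Omega$ be the annulus $2\le|b|\le3$. Put $F_0(b)=b$. Put $F_1(b)=b\exp(2\pi\sqrt{-1}\,|b|)$ on $\Omega$ and $F_1(b)=b$ elsewhere. To define $F_2$, consider
\[
W=\{|b|\le1\}\cup\{|b|\le3,\ \arg b\in I_0\},\qquad \Omega_2=\{b\in\Omega:\arg b\in I_2\}.
\]
Outside the interiors of $W$ and $\Omega_2$, let $F_2=F_1$ if $\arg b$ lies in the closure of $J_1\cup I_1\cup J_2$, and let $F_2=F_0$ otherwise. This is continuous, since $F_0$ and $F_1$ differ only in the interior of $\Omega$.

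The set $W$ is a topological disk, and $F_0$ winds once around the origin along its counterclockwise boundary. On that boundary, $F_2$ differs from $F_0$ only on the radial side next to $J_1$. This side is traversed inward, so the exponential factor contributes $-1$ to the winding number. Thus $F_2$ has winding number zero on $\partial W$, and we extend it to $W$ without zeros. Extend it continuously to $\Omega_2$ in any way.

Let $3c_0=\min\{1,\min_W|F_2|\}$, an absolute constant, and set $\delta_0=\min\{c_0,\eta/28\}$. Fix polynomial fields $\tilde F_0,\tilde F_1,\tilde F_2$ with rational coefficients that are within $c_0$ of $F_0,F_1,F_2$ on the square. For a \emph{state} $v=(b,\xi)\in Q=[-4,4]^2\times X$, define
\[
\phi=\chi\big(U_b(\xi)/\eta\big),\qquad\psi=\chi\big(D_*/(4\kappa)\big),\qquad
F(v)=(1-\phi)\tilde F_0(b)+\phi(1-\psi)\tilde F_1(b)+\phi\psi\tilde F_2(b).
\]
Write $F^{(1)},F^{(2)}$ for the coordinates of $F$.

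\begin{lemma}\label{lem:clock}
Suppose that $v=(b,\xi)\in Q$ contains no revealing table and that $\xi$ is $\delta_0$-stationary for minimizing $U_b$. Then some $i\in\{1,2\}$ has $|F^{(i)}(v)|\ge\delta_0$ and $b_i-\sign F^{(i)}(v)\in[-4,4]$.
\end{lemma}

\begin{proof}
Let $F^\circ$ be defined like $F$, but from $F_0,F_1,F_2$. We show that $|F^\circ|\ge3c_0$. Then some coordinate of $F$ has absolute value at least $c_0$. If $|b_i|>3$, then $F^\circ=b$, so $F^{(i)}$ has the sign of $b_i$. The lemma follows.

Note that $D_*=\|x_0^--x_{e_0}^-\|_1$. If $x_0$ encodes $e_0$, then $D_*\le2\kappa$ and $\psi=1$. If it encodes another edge, then $D_*\ge6\kappa$ and $\psi=0$.

If $|b|\le1$, then $U_b=D_*$ is affine and vanishes at $x_{e_0}$. So $D_*\le\delta_0$, $\phi=\psi=1$, and $F^\circ=F_2(b)$ with $b\in W$. For $|b|>1$ we have $|F_0|=|F_1|>1$. If moreover $\phi=0$ or $|b|\ge3$, then $F^\circ=F_0$. It remains to treat $1<|b|<3$ and $U_b(\xi)<\eta$. Whenever the second part of Lemma~\ref{lem:gap} applies, it gives $\phi=1$.
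\begin{itemize}
\item Let $1<|b|<2$, so that $F_1=F_0$. If $\arg b\notin I_0$, all three fields agree. Otherwise $U_b$ mixes $D_*$ and $D_0$, and $x_0$ encodes an edge $e$. If $e\ne e_0$, then $\psi=0$ and $F^\circ=F_0$. If $e=e_0$, then $\phi=\psi=1$ and $F^\circ=F_2(b)$ with $b\in W$.
\item Let $b\in\Omega$ and $\arg b\in J_1\cup I_1\cup J_2$, so that $F_2=F_1$. Lemma~\ref{lem:gap} applies with $r\in\{1,2\}$, and $e\ne e_0$ because of its color. Hence $\phi=1$ and $F^\circ=F_1$.
\item Let $b\in\Omega$ and $\arg b\in I_2\cup J_0\cup I_0$. Now $U_b$ mixes $D_2$ and $D_0$, and $x_0$ encodes an edge $e$. If $e\ne e_0$, then $\phi=1$, $\psi=0$, and $F^\circ=F_1$. Suppose $e=e_0$, so that $\psi=1$. On $I_0$, Lemma~\ref{lem:gap} applies with $\lambda=0$, and $F^\circ=F_2(b)$ with $b\in W$. On $J_0$ we have $F_2=F_0$, so $F^\circ=F_0$. On $I_2$ we would have $\|x_2^+-x_0^-\|_1\le D_2<\eta$. By Lemma~\ref{lem:decode}, $x_2$ would encode an edge $e'$ with $\|x_{e'}^+-x_{e_0}^-\|_1\le4\kappa+\eta<8\kappa$. Then $e'$ would precede $e_0$, which is impossible.\qedhere
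\end{itemize}
\end{proof}

\subsection{Driving the clock}\label{sec:gadget}

We now use the gadget of~\cite{BC26} to make each $b_i$ move against the sign of $F^{(i)}$. For states, let
\[
\|v\|^2=|b|^2+\sum_{r}\big(\|x_r^-\|_2^2+\|x_r^+\|_2^2\big).
\]
All our functions ignore the auxiliary layers, and we take gradients with respect to this norm on the remaining coordinates. The diameter of $Q$ is at most $\sqrt{128+24}<13$. Define
\[
H(v,v')=\ip{F(v)}{b-b'}+U_b(\xi)-U_b(\xi'),\qquad s_i(v)=1-\chi\big(F^{(i)}(v)/\delta_0\big).
\]
Thus $H(v,v)=0$. Also $s_i=1$ if $F^{(i)}\ge\delta_0$, and $s_i=0$ if $F^{(i)}\le-\delta_0$. Let $L\ge1$ be a moderate Lipschitz constant for $U_b(\xi)$, $H$, $\nabla H$, and $s_i$, valid for all clocks in the square and all tables.

The minimizer controls a main state $v$ and states $v_{il}$, for $i\in\{1,2\}$ and integers $|l|\le5K$. The maximizer controls states $v'_{il}$. The objective is
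\begin{equation}\label{eq:f}
f=K_1U_b(\xi)-350K(b_1+b_2)+\sum_{i,l}\Big(A\,s_i(v)\,H(v_{il},v'_{il})+(Kb_i-l)\,\|v_{il}-v'_{il}\|^2\Big).
\end{equation}
Here $d_0=\delta_0/(78L)$ and $A=\lceil200/d_0^2\rceil$. Further,
\[
R=26AL^2\big(27+2AL(1+\ln 9K)\big),\qquad K_1=\lceil(R+1)/\delta_0\rceil,
\]
and $K\ge A$ is an integer with $K\ge K_1L+R+2$. Since $R$ is logarithmic in $K$, all these parameters can be taken moderate.

\begin{theorem}\label{thm:minmax}
Let $\delta_1=\min\{\delta_0/2,(11K)^{-2}\}$. Every $\delta_1$-stationary point of $f$ contains a revealing table.
\end{theorem}

\begin{proof}
Suppose that it contains none. For a pair $(i,l)$ write $\mu=Kb_i-l$ and $d_{il}=\|v_{il}-v'_{il}\|$, and put $V_i=\sum_ld_{il}^2$.

If $\mu>0$, consider moving $v_{il}$ to $v'_{il}$. If $\mu<0$, consider moving $v'_{il}$ to $v_{il}$. In both cases stationarity gives $2|\mu|d_{il}^2\le ALs_id_{il}+\delta_1$. Therefore
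\begin{equation}\label{eq:far}
d_{il}\le ALs_i/|\mu|+\sqrt{\delta_1}\qquad\text{whenever }|\mu|\ge1.
\end{equation}
For each $i$, at most two values of $l$ have $|\mu|<1$. So $s_i=0$ implies $V_i\le2\cdot13^2+1=339$.

Next suppose that $s_i=1$ and $|\mu|\le A$. For a state $v'=(b',\xi')$ let $G(v')=(F(v'),\nabla U_{b'}(\xi'))$. This is minus the gradient of $H$ in its second argument at $(v',v')$. By Lemma~\ref{lem:clock}, some $v''\in Q$ satisfies $\ip{G(v'_{il})}{v''-v'_{il}}\le-\delta_0$: either the tables are not stationary, or a unit move of the clock works. Moving $v'_{il}$ to $v''$ gains at least $A(\delta_0-13Ld_{il}-26d_{il})$. Hence $d_{il}\ge d_0$. At least $2A$ values of $l$ have $|\mu|\le A$, so $s_i=1$ implies $V_i\ge400$.

Finally, consider the main state. By~\eqref{eq:far},
\[
\sum_l|H(v_{il},v'_{il})|\le L\sum_ld_{il}\le L\big(27+2AL(1+\ln9K)\big).
\]
So the terms $As_iH$ together contribute at most $R$ to the gain of any move of $v$. It follows that $\xi$ is stationary for minimizing $U_b$ with error at most $(R+\delta_1)/K_1\le\delta_0$. Let $i$ be given by Lemma~\ref{lem:clock}. By the two preceding paragraphs, $K(V_i-350)$ has the sign of $F^{(i)}(v)$ and absolute value at least $K$. Moving $b_i$ by one unit against this sign gains at least $K-K_1L-R\ge2$, a contradiction.
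\end{proof}

We will use the following description of~\eqref{eq:f}. A \emph{feature} is a clock coordinate, an inner product of two code layers, or the inner product of a code layer with $x_{e_0}^-$. Then $f=\Phi(\pi)$, where $\pi=(\pi_\beta)$ is a list of moderately many features. Each table occurs in $O(1)$ features. The function $\Phi$ is a sum of moderately many smooth functions $\Phi_\alpha$, each of $O(1)$ features. Their values and first two derivatives are moderately bounded when the arguments lie in $[-6,6]$.

\section{Reducing to a quadratic function on simplices}\label{sec:quadratic}

\subsection{Representing tables by distributions}\label{sec:registers}

The space $\R^M$, with the averaged inner product, has orthonormal bases $\mathcal B_1,\mathcal B_2,\mathcal B_3$ such that vectors from different bases have inner product $\pm M^{-1/2}$. For $M=4$, take twice the standard basis, the sign vectors with an even number of minus signs, and those with an odd number, in the last two cases up to negation. For other powers of four take tensor powers. Thus $\mathcal B_1$ is $\sqrt M$ times the standard basis, and $\mathcal B_2$ consists of sign vectors.

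View an array as a $k\times k$ grid with a vector of $\R^M$ at each point $(i,c)$. The grid has three \emph{directions} of lines: rows (fixed $i$), columns (fixed $c$), and diagonals (fixed $i-c$ modulo $k$). Given a direction and a basis $\mathcal B$, an \emph{atom} is an array that vanishes outside one line of that direction and has a vector of $\pm k\sqrt M\,\mathcal B$ at each point of the line. There are $k(2M)^k$ atoms of each type. They have three properties.
\begin{enumerate}
\item[(A1)] Atoms that differ in both direction and basis have inner product $\pm\sqrt M$, because their lines meet in exactly one point.
\item[(A2)] Every layer is a convex combination of atoms of any given type. Indeed, by Cauchy--Schwarz, the vector at each grid point lies in $\conv(\pm\sqrt M\,\mathcal B)$. Choose a uniformly random line and sample at each of its points.
\item[(A3)] For every array $u$, line, and basis, some atom $\zeta$ on that line has $\ip\zeta u$ at least the $\|\cdot\|_1$-norm of $u$ restricted to the line. This holds because $\max_{e\in\mathcal B}\sqrt M|\ip ew|\ge\|w\|_2\ge\|w\|_1$ for $w\in\R^M$.
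\end{enumerate}

A \emph{register} $p$ consists of twelve probability distributions. Eight are over row atoms in basis $\mathcal B_2$; their means form $x(p)$, which stands for a table. Two are over column atoms in basis $\mathcal B_1$; their means are $y^\pm(p)$. The last two, with means $\tilde x^\pm(p)$, are over \emph{word atoms}. A word atom is specified by $i$, $j$, and $g\in C_k$. It has entry $kMg_c$ at $(i,c,j)$ for each $c$, and is zero elsewhere. It is in particular a row atom in basis $\mathcal B_1$.

A register of a given color has the following \emph{tests}, each an affine inequality $T(p)\le0$.
\begin{enumerate}
\item[(T1)] The inequalities (I1)--(I3) for $x(p)$.
\item[(T2)] $\frac1k\sum_{i\in Z}(\pm u(i,c,j_i)-1)\le0$, for each of the eight arrays $u$ in $x(p)$, each $c$, each $Z\subseteq[k]$, and each choice of a sign and an index $j_i$ for every $i\in Z$.
\item[(T3)] $\ip\zeta{y^\pm(p)-x^\pm(p)}\le0$, for each diagonal atom $\zeta$ in basis $\mathcal B_3$.
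\item[(T4)] $\ip\zeta{\tilde x^\pm(p)-x^\pm(p)}\le0$, for each column atom $\zeta$ in basis $\mathcal B_3$.
\end{enumerate}
There are at most $2^{O(t+qk)}M^k$ tests, and their coefficients are $O(\sqrt M)$. For (T3) and (T4) this is (A1). For (T1) and (T2) it holds because a row atom in basis $\mathcal B_2$ has entries $\pm k\sqrt M$ for just one value of $i$.

By (A2), every edge $e$ has an \emph{honest register}, with $x(p)=x_e$ and $y^\pm(p)=\tilde x^\pm(p)=x_e^\pm$. It passes all tests. For a parameter $\tau\in(0,1]$, call $p$ \emph{admissible} if $T(p)\le\tau$ for every test. Let $\bar x(p)$ be the table obtained by clipping the entries of $x(p)$ to $[-1,1]$.

\begin{lemma}\label{lem:register}
If $p$ is admissible, then $\bar x(p)$ is $O(\tau)$-feasible and $\|x^\pm(p)-\bar x^\pm(p)\|_1\le\tau$. If $p'$ is also admissible, then for all $s,s'\in\{-,+\}$,
\[
\big|\ip{y^s(p)}{x^{s'}(p')}-\ip{\bar x^s(p)}{\bar x^{s'}(p')}\big|\le3\tau.
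\]
\end{lemma}

\begin{proof}
By (T2), every array $u$ in $x(p)$ and every $c$ satisfy
\begin{equation}\label{eq:clip}
\E_i\max_j\,(|u(i,c,j)|-1)_+\le\tau.
\end{equation}
So clipping changes each cell by at most $\tau$ in $\|\cdot\|_1$, and (I1)--(I3) hold for $\bar x(p)$ up to $O(\tau)$.

For (I4), fix a sign and omit it. We can write $\tilde x(i,c,j)=m_{ij}v^{ij}_c$ with $v^{ij}\in\conv C_k$, $m_{ij}\ge0$, and $\E_{i,j}m_{ij}=1$. By~\eqref{eq:basic}, $\imp(v^{ij}_c)\le(2/\rho)\imp(v^{ij})$. Averaging with weights $m_{ij}$ gives $\imp(\tilde x_c)\le(2/\rho)\imp(\tilde x)$. By (T4), (A3), and~\eqref{eq:clip}, each slice of $\tilde x$ is within $2\tau$ of the same slice of $\bar x$. This gives (I4) up to $O(\tau)$.

Finally, a column atom $\omega$ in basis $\mathcal B_1$ acts by $\ip\omega u=\E_i[\pm u(i,c,j_i)]$. By~\eqref{eq:clip}, replacing $x^{s'}(p')$ by $\bar x^{s'}(p')$ therefore changes the inner product by at most $\tau$. By (T3) and (A3), $\|y^s(p)-x^s(p)\|_1\le\tau$. So then replacing $y^s(p)$ by $\bar x^s(p)$ changes it by at most $2\tau$ more.
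\end{proof}

Obtain $f_0$ from $f$ by replacing every table by an admissible register. An inner product of two code layers becomes $\ip{y^s(p)}{x^{s'}(p')}$, and an inner product with $x_{e_0}^-$ becomes $\ip{x_{e_0}^-}{x^-(p)}$. We continue to write $\pi_\beta$ for these features. They lie in $[-4,4]$.

\begin{corollary}\label{cor:f0}
For a suitable inverse-moderate $\tau$, every $(\delta_1/2)$-stationary point of $f_0$ has a register $p$ such that $\bar x(p)$ is revealing.
\end{corollary}

\begin{proof}
Let $X_r$ be the set of all $\bar x(p)$ with $p$ admissible of color $r$. It meets the requirements of Section~\ref{sec:minmax} with $\sigma=O(\tau)$. Every move of the clipped tables comes from a move of the registers. By Lemma~\ref{lem:register} and bilinearity, corresponding features differ by $O(\tau)$, and so do their derivatives along corresponding moves. By the chain rule, the gains in $f$ and $f_0$ differ by a moderate multiple of $\tau$. Now apply Theorem~\ref{thm:minmax}.
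\end{proof}

\subsection{Lowering the degree}

We first separate the features from the function $\Phi$. Let $C_0\ge2$ be a moderate bound on the norms of the gradients and Hessians of $\Phi$ and of all $\Phi_\alpha$, for arguments in $[-6,6]$. Give the minimizer scalars $\theta_\beta\in[-5,5]$ and the maximizer scalars $a_\beta\in[-C_0-2,C_0+2]$, and put
\[
f_1=\Phi(\theta)+\sum_\beta a_\beta(\pi_\beta-\theta_\beta).
\]

\begin{lemma}\label{lem:lagrange}
For $\delta\le1/2$, every $\delta$-stationary point of $f_1$ gives a $2^{O(t+1)}\delta$-stationary point of $f_0$.
\end{lemma}

\begin{proof}
If $\pi_\beta-\theta_\beta>\delta$, then stationarity in $a_\beta$ forces $a_\beta>C_0+1$. Since $\theta_\beta<4$, the minimizer can then raise $\theta_\beta$ by one and gain more than one, which is impossible. The opposite sign is symmetric, so $|\pi_\beta-\theta_\beta|\le\delta$. Now $\theta_\beta$ can move by $1/2$ in either direction, which gives $|a_\beta-\partial_\beta\Phi(\theta)|\le2\delta$. Thus $a_\beta$ differs from $\partial_\beta\Phi(\pi)$ by a moderate multiple of $\delta$, and the chain rule completes the proof.
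\end{proof}

The terms of $f_1$ that are not quadratic are the $\Phi_\alpha(\theta)$ and the products $a_\beta\ip{y^s(p)}{x^{s'}(p')}$. Each has the form $\E_\omega\Psi_\omega(\vartheta)$, where $\vartheta$ is a tuple of $O(1)$ scalars and $\omega$ is drawn from one distribution. For a product, $\Psi_\omega(a_\beta)=a_\beta\ip\omega{x^{s'}(p')}$, and (T2) gives $|\ip\omega{x^{s'}(p')}|\le2$. For $\Phi_\alpha$, give the minimizer a new distribution on a single point. In both cases the first two derivatives of $\Psi_\omega$ are bounded by $C_0$.

Let $\Lambda\ge C_0$ be an integer. Enlarge the range of each coordinate of $\vartheta$ by one at both ends, and place a grid of mesh $\Lambda^{-2}$ on the resulting box. Attach to $\omega$ a \emph{label} $h$ from this grid, so that the owner of the distribution now chooses a joint distribution of $(\omega,h)$. Replace the term by
\begin{equation}\label{eq:label}
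\E_{\omega,h}\big[\Psi_\omega(h)\pm\Lambda|h-\vartheta|^2\big],
\end{equation}
with the plus sign if the owner is the minimizer. This expression is quadratic in the probabilities and scalars. Do this for all the terms, with a separate label for each, and call the result $f_2$. Each distribution receives $O(1)$ labels. Admissibility ignores labels.

\begin{lemma}\label{lem:labels}
Forgetting the labels in a $\Lambda^{-3}$-stationary point of $f_2$ gives a $2^{O(t+1)}/\Lambda$-stationary point of $f_1$.
\end{lemma}

\begin{proof}
Fix a term and put $\varphi_\omega(h)=\pm\Psi_\omega(h)+\Lambda|h-\vartheta|^2$. The eigenvalues of its Hessian lie in $[\Lambda,3\Lambda]$. Its minimizer over the enlarged box is within $C_0/(2\Lambda)\le1/2$ of $\vartheta$, and so is interior. Hence the best grid point is within $O(\Lambda^{-3})$ of the minimum value, and $|\nabla\varphi_\omega|^2\le18\Lambda(\varphi_\omega-\min\varphi_\omega)$. The owner can give each $\omega$ its best label without affecting any other term. So $\E[\varphi_\omega(h)-\min\varphi_\omega]=O(\Lambda^{-3})$, and consequently
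\[
\E|\nabla\varphi_\omega(h)|=O(1/\Lambda),\qquad\E|h-\vartheta|=O(C_0/\Lambda).
\]
The gradient of~\eqref{eq:label} in $\vartheta$ is therefore
\[
\pm2\Lambda\,\E[\vartheta-h]=\E\nabla\Psi_\omega(h)\mp\E\nabla\varphi_\omega(h)=\E\nabla\Psi_\omega(\vartheta)+O(C_0^2/\Lambda).
\]
Lift any move of the unlabeled distributions by using the labels nearest to the current $\vartheta$. In the first-order gain of this move, the squared term costs the owner at most $O(\Lambda^{-3})$, because it was nonnegative before the move. Replacing $\Psi_\omega(h)$ by $\Psi_\omega(\vartheta)$ changes the gain by $O(C_0^2/\Lambda)$, since $\Psi_\omega$ is $C_0$-Lipschitz for every $\omega$ and every admissible $p'$. The scalars have moderate ranges, so summing over the moderately many terms proves the claim.
\end{proof}

Fix a moderate $\Lambda$ large enough for Lemmas~\ref{lem:labels} and~\ref{lem:lagrange} to give the precision required by Corollary~\ref{cor:f0}.

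\subsection{Enforcing the tests}

We now allow arbitrary registers. The \emph{violation} of $p$ is $\nu(p)=(\max_TT(p)-\tau)_+$. By (T2), both $\|x^\pm(p)\|_1$ and $|\ip\omega{x^\pm(p)}|$ are at most $2+\nu(p)$, for every column atom $\omega$ in basis $\mathcal B_1$. So, although $f_2$ has coefficients of order $\sqrt M$, there is a moderate $C_1\ge2$ with
\begin{equation}\label{eq:growth}
|\ip{\nabla f_2(w)}{w'-w''}|\le C_1(1+\nu)
\end{equation}
whenever all registers in the points $w,w',w''$ have violation at most $\nu$.

For each register $p$, give the opposing side a distribution over the tests of $p$ and one idle action. Choosing the test $T$ charges the owner of $p$ the amount $(2C_1/\tau)(T(p)-\tau)$, and the idle action charges nothing. Let $f_3$ be $f_2$ plus the expected charges to the minimizer, minus those to the maximizer.

\begin{lemma}\label{lem:penalty}
For $\delta\le1$, every $\delta$-stationary point of $f_3$ yields a $2^{O(t+1)}\delta$-stationary point of $f_2$ over admissible registers.
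\end{lemma}

\begin{proof}
By the opponent's stationarity, the charge for $p$ is at least $2C_1\nu(p)/\tau-\delta$. Let $p^\circ$ be an honest register of the same color, with arbitrary labels. Then
\[
\hat p=(1-\alpha_p)p+\alpha_pp^\circ,\qquad\alpha_p=\frac{\nu(p)}{\nu(p)+\tau},
\]
is admissible, so its charge is at most zero. Let $p$ have the largest violation $\nu$. By~\eqref{eq:growth}, moving it to $\hat p$ gains at least
\[
2C_1\nu/\tau-\delta-\alpha_pC_1(1+\nu)\ge C_1\nu/\tau-\delta.
\]
Hence $\nu/\tau\le2\delta/C_1$. In particular, $\nu\le1$ and $\alpha_p\le2\delta/C_1$ for every register.

A move to admissible registers raises each charge by at most $\delta$. Its gain in $f_2$ is therefore at most a moderate multiple of $\delta$. Now replace every $p$ by $\hat p$. Since $\nabla f_2$ is affine, \eqref{eq:growth} shows that this changes the gain by $O(C_1\sum_p\alpha_p)$, again a moderate multiple of $\delta$.
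\end{proof}

Regard each scalar interval as a simplex with two vertices. Round the grid values of the $\Phi_\alpha$ to inverse-moderate precision, which changes all gains by as small an inverse-moderate amount as we wish. Combining the results of this section gives the following.

\begin{theorem}\label{thm:quadratic}
The function $f_3$ is a quadratic polynomial on a product of moderately many simplices, each with at most $2^{O(t+qk)}M^k$ vertices. Its coefficients are at most $2^{O(t+1)}\sqrt M$ in absolute value. For some inverse-moderate $\delta_2$, every $\delta_2$-stationary point of $f_3$ yields a solution of the \EOL{} instance.
\end{theorem}

\section{Reducing to a four-player polymatrix game}\label{sec:game}

In this section, norms and inner products are the usual unnormalized ones.

\begin{lemma}\label{lem:game}
Let $f$ be a quadratic polynomial with coefficients at most $\Gamma$ in absolute value, on $\mathcal X\times\mathcal Y$, where each side is a product of $J$ simplices with at most $N_0$ vertices each. One can construct in polynomial time a $2$ vs.\ $2$ polymatrix game with $O(J^2N_0)$ actions per player and unnormalized payoffs at most $J^{O(1)}\Gamma$ in absolute value, in which every $\delta$-approximate Nash equilibrium yields an $O(\delta)$-stationary point of $f$.
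\end{lemma}

\begin{proof}
The coordinates of each side sum to $J$. So, up to a constant, we may write $f=x^\top Ax+x^\top By+y^\top Dy$ with $A$ and $D$ symmetric and all entries $O(\Gamma)$.

First let two minimizers choose $x_1,x_2\in\mathcal X$ and two maximizers choose $y_1,y_2\in\mathcal Y$. The first maximizer also chooses a distribution over signed standard basis vectors, with mean $\zeta$. The first minimizer does the same, with mean $\zeta'$. The payoff is
\[
u=x_1^\top Ax_2+x_1^\top By_1+y_1^\top Dy_2+2J\zeta^\top A(x_1-x_2)-2J\zeta'^\top D(y_1-y_2).
\]
Every term involves two different players. Consider a $\delta$-approximate equilibrium of this game, and let $\Delta=\|A(x_1-x_2)\|_\infty$. The term with $\zeta$ is at least $2J\Delta-\delta$. Changing $x_2$ to $x_1$ removes that term and changes the first term by at most $J\Delta$. So $J\Delta\le2\delta$. For $x'\in\mathcal X$, the changes in $u$ caused by the two deviations $x_1\to x'$ and $x_2\to x'$ add up to
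\[
\ip{\nabla_xf(x_1,y_1)}{x'-x_1}+(x'-2x_1+2J\zeta)^\top A(x_2-x_1).
\]
This sum is at least $-2\delta$, and its second term is at most $5J\Delta\le10\delta$. The maximizers are symmetric, so $(x_1,y_1)$ is $12\delta$-stationary.

It remains to give each player a single simplex. Adding trivial simplices, we may assume that each player has $J'=J+1$ of them. Pair each minimizer with a maximizer. An action now consists of a vertex of one of the player's own simplices, together with a \emph{challenge}, which is a sign and one of the paired opponent's simplices. Let $z$ be $J'$ times a player's marginal distribution on vertices, and evaluate $u$ at these four vectors. Its partial derivatives there are bounded by some $\Gamma'=J^{O(1)}\Gamma$. A challenge of a simplex to which the opponent's vector $z$ gives mass $m$ charges that opponent $\pm2J'\Gamma'(m-1)$. Adding the charges to minimizers and subtracting those to maximizers gives a polymatrix team zero-sum game of the stated size.

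Take a $\delta$-approximate equilibrium and fix a player. Let $\nu$ be the largest value of $|m-1|$ over that player's simplices. The opponent can change its challenge without changing its own vector, so the player's charge is at least $2J'\Gamma'\nu-\delta$. Normalize each simplex, arbitrarily if it has mass zero, to obtain $\hat z$ with $\|z-\hat z\|_1\le J'\nu$. Deviating to $\hat z$, with the same distribution of challenges, removes the charge. Hence $J'\Gamma'\nu\le2\delta$, and $\Gamma'\|z-\hat z\|_1\le2\delta$.

Any deviation to a normalized vector raises the player's charge by at most $\delta$, so it gains at most $2\delta$ in $u$. Normalizing all players changes the value of $u$, before or after the deviation, by at most $8\delta$. So the normalized vectors form an $18\delta$-approximate equilibrium of the first game.
\end{proof}

Apply Lemma~\ref{lem:game} to Theorem~\ref{thm:quadratic}, and scale the payoffs into $[-1,1]$. All lists of inequalities, atoms, and labels, and all nearest codewords, can be found by enumeration. We have proved the following.

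\begin{theorem}\label{thm:parameters}
There is an absolute constant $a\ge1$ such that the following holds for all $k\ge1$, $t\ge0$, and powers of four $q\ge4$, with $M=q^t$. Every \EOL{} instance of size at most $2^{-a(t+1)}k^2M$ reduces to computing a $2^{-a(t+1)}M^{-1/2}$-approximate Nash equilibrium of a $2$ vs.\ $2$ polymatrix team zero-sum game with at most $N_1=2^{a(t+qk)}M^k$ actions per player. The game is built in time $\poly(N_1)$, and a solution is recovered in time polynomial in $N_1$ and the length of the equilibrium.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\epsilon_0=2^{-a}$. Choose $q$ with $2^a\le q^{\gamma/8}$, so that $2^{at}\le M^{\gamma/8}$. By making $c_\gamma$ small, we may assume $N\ge2^{aq}$. Let $t\ge0$ be the largest integer with
\[
M^{1+\gamma/4}\le\min\{2^{-aq}N,\ (\epsilon_0/\epsilon)^2\},
\qquad\text{and let}\qquad
k=\left\lfloor\frac{\log N}{aq+(1+\gamma/4)\log M}\right\rfloor\ge1.
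\]
The precision in Theorem~\ref{thm:parameters} is at least $\epsilon_0M^{-1/2-\gamma/8}\ge\epsilon$. The number of actions is at most $(2^{aq}M^{1+\gamma/4})^k\le N$, and duplicating actions makes it exactly $N$. With constants depending on $\gamma$, we have $M=\Omega_\gamma(\min\{N,\epsilon^{-2}\}^{1-\gamma/4})$ and $k=\Omega_\gamma(M^{-\gamma/8}\log N)$. So the reduction accepts all instances of size up to
\[
2^{-a(t+1)}k^2M=\Omega_\gamma\big(M^{1-3\gamma/8}\log^2N\big)=\Omega_\gamma\big(\min\{N,\epsilon^{-2}\}^{1-\gamma}\log^2N\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Let $m(N)=\min\{N,\epsilon(N)^{-2}\}^{1-\gamma}\log^2N$. Given an instance of size $n$, take the least $N$ with $n\le c_\gamma m(N)$. The assumption on $\epsilon$ gives $m(N)=O(m(N-1))$ for $N\ge3$, so $m(N)=\Theta(n)$. Since $m(N)\ge\log^2N$, the reduction takes time $2^{O(\sqrt n)}$. Under the hypothesis, finding the equilibrium must therefore take time $2^{\tilde\Omega(n)}=2^{\tilde\Omega(m(N))}$.
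\end{proof}

\section{Conclusions and future research}

Under the exponential time hypothesis for \PPAD, the two classical exhaustive-search algorithms are essentially optimal for $2$ vs.\ $2$ polymatrix team zero-sum games, at every precision below an absolute constant.

Two gaps remain. First, for vanishing $\epsilon$ our reduction loses a factor $\min\{N,\epsilon^{-2}\}^\gamma$ in the exponent, mainly because each of the $t$ tensor factors costs a constant. We do not know whether this loss can be made polylogarithmic. Second, our constant $\epsilon_0$ is very small, and the best precision attainable in polynomial time is unknown.

\end{document}
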